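# A counting proof of exponential mixing for the quasi-periodically forced hypoelliptic 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Lu proved exponential mixing and quantitative limit theorems for the 2D Navier–Stokes equations with a quasi-periodic force and degenerate white noise. Their proof imports the Hairer–Mattingly theory of hypoellipticity, a Harris-type theorem and a martingale Berry–Esseen theorem. We give a short proof that uses none of these and sharpens the conclusions. Its central step is a pigeonhole argument. Liu and Lu also quote a controllability property. We isolate the weak form that is necessary and prove it for saturating noises, including Fourier-mode noises. For arbitrary smooth noise it remains a hypothesis.

## 1. Results

Let $H_s$ be the zero-mean Sobolev spaces on $\mathbb T^2$, and let $H=H_0$ have norm $\|\cdot\|$. With $\mathcal K$ the Biot–Savart operator, put
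$$B(u,v)=-\mathcal Ku\cdot\nabla v-\mathcal Kv\cdot\nabla u,\qquad Q(u)=\tfrac12B(u,u).$$
Fix $\nu>0$, smooth $g_1,\dots,g_d\in H$, a function $\Psi\in C(\mathbb T^n;H)$ and a rationally independent $\alpha\in\mathbb R^n$. For $\theta\in\mathbb T^n$ consider
$$dw=\big(\nu\Delta w+Q(w)+\Psi(\theta+\alpha t)\big)dt+G\,dW,\qquad w_0=x,\tag{1}$$
where $G\,dW=\sum g_i\,dW_i$. The equation with force $f(t)=\Psi(\alpha t)$ started at time $s$ is the case $\theta=\alpha s$. Write $w_t=\Phi^\theta_t(x,W)$. The transition operators satisfy $P^\theta_{s+t}=P^\theta_sP_t^{\theta+\alpha s}$.

Each $g_i$ is a *bracket* with one leaf. If $a,b$ are brackets with $i$ and $j$ leaves, then $B(a,b)$ is a bracket with $i+j$ leaves. Let $A_\infty$ be the closed span of all brackets.

Put $\eta_0=\nu/(32\sum\|g_i\|^2)$, fix $0<\eta\le\eta_0$, and let $V(x)=e^{\eta\|x\|^2}$. Let $\rho(x,x')$ be the infimum of $\int V(c)\|\dot c\|$ over curves $c$ from $x$ to $x'$. The associated Wasserstein distance is also denoted by $\rho$.

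The controllability property says that two solutions can be steered together:

**(C)** For all $\theta,x,x'$, the infimum of $\rho\big(\Phi^\theta_t(x,\omega),\Phi_t^\theta(x',\omega')\big)$ over $t\in\mathbb N$ and continuous paths $\omega,\omega'$ is zero.

**Theorem 1.** *Assume $A_\infty=H$ and (C). There is a unique weakly continuous family of probability measures $(\Gamma_\theta)_{\theta\in\mathbb T^n}$ with $\Gamma_\theta P^\theta_t=\Gamma_{\theta+\alpha t}$. It satisfies $\sup_\theta\Gamma_\theta(e^{4\eta_0\|\cdot\|^2})<\infty$. There are $C,\varpi>0$ such that, for all $\theta,\theta'$, all $t\ge0$ and all probability measures $\mu,\mu'$,*
$$\rho(\mu P^\theta_t,\mu'P^\theta_t)\le Ce^{-\varpi t}\rho(\mu,\mu'),\tag{2}$$
$$\rho(\Gamma_\theta,\Gamma_{\theta'})\le C\,d_\Psi(\theta,\theta'),\qquad d_\Psi(\theta,\theta'):=\sup_t\|\Psi(\theta+\alpha t)-\Psi(\theta'+\alpha t)\|.\tag{3}$$

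Thus $\mu_t=\Gamma_{\alpha t}$ is the unique quasi-periodic invariant measure, and (2) with $\mu'=\Gamma_\theta$ is exponential mixing. If $f$ is $\gamma$-Hölder, so is $\mu_t$. If $\Psi$ is $\gamma$-Hölder, so is $\Gamma$.

For $0<\gamma\le1$, let $\|\phi\|_{\gamma,j}$ be the least $c$ such that
$$|\phi|\le cV^j,\qquad|\phi(x)-\phi(x')|\le c\,(1\wedge\|x-x'\|)^\gamma\big(V(x)^j+V(x')^j\big).$$
For $j=1$ this defines the space $C^\gamma_\eta(H)$ of [LL].

**Theorem 2.** *Under the same assumptions, let $\|\phi\|_{\gamma,1}<\infty$ and $S_T=\int_0^T(\phi(w_t)-\Gamma_{\theta+\alpha t}\phi)\,dt$.*

*(a) Let $q\ge2$, $2q\eta\le\eta_0$ and $\epsilon>1/q$. There is a random $T_0\ge1$ such that $|S_T|\le T^{1/2+\epsilon}$ for $T\ge T_0$, and $\mathbf ET_0^\ell\le CV(x)^{2q}$ for $0<\ell<q\epsilon-1$.*

*(b) Let $\eta\le\eta_0/2$. Then $\sigma^2=\lim\mathbf ES_T^2/T$ exists and is independent of $\theta$ and $x$.*

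*(c) Suppose also that $\Psi$ is $\gamma$-Hölder and that $|k\cdot\alpha|\ge c|k|^{-A}$ for $k\in\mathbb Z^n\setminus\{0\}$, where $A>n$. Put $\beta=\gamma^2/(6(A+n))$, and let $\mathcal N_\sigma$ be the distribution function of $N(0,\sigma^2)$. For $T\ge1$ and $z\in\mathbb R$,*
$$|\mathbf P(S_T/\sqrt T\le z)-\mathcal N_\sigma(z)|\le\begin{cases}CT^{-\beta/6},&\sigma>0,\\ CT^{-\beta/2}/|z|,&\sigma=0.\end{cases}$$
*Here $C$ may depend on $\phi$ and $\|x\|$, but not on $\theta$.*

Let $\mathcal C\subset H$ be the smallest closed convex cone that contains each $\pm g_i$, and contains $Q(z)$ whenever $z$ is smooth and $\pm z\in\mathcal C$. The equality $\mathcal C=H$ is the saturation condition underlying the control method of [AS, GHM].

**Proposition 3.** *If $\mathcal C=H$, then (C) holds for every force. If $\operatorname{span}\{g_i\}$ is spanned by sine–cosine pairs, then $A_\infty=H$ implies $\mathcal C=H$.*

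### Scope

These theorems give all the conclusions of [LL, Theorems 1, 2, 2.4 and 2.5]. In (a), take $q=2^p$. The exponents in [LL] corresponding to (c) are at most $\gamma^3/(250(A+n))$, which is less than $\beta/6$. The Hölder assumption in (c) is on $\Psi$, as in [LL, Theorem 4.2]; that paper identifies it with Hölder continuity of $f$.

There is one qualification. Condition (C) is not a stated hypothesis of [LL]. That paper instead quotes approximate controllability, which is stronger, from [AS, GHM]. With the same quotation, our theorems contain theirs in full. For Fourier-mode noise, Proposition 3 makes the quotation unnecessary.

For arbitrary smooth $g_i$, **I do not prove that $A_\infty=H$ implies (C)**. As far as I can see, the quoted papers do not prove it either: fast controls produce $Q(z)$ but not $-Q(z)$, as [GHM, §2.1] points out. No proof can avoid (C), since it follows from (2) applied to Dirac masses.

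### Previous work and what is new

Hairer and Mattingly [HM1, HM2, HM3], building on Mattingly and Pardoux [MP], treated autonomous forces. They derive a gradient inequality from quantitative bounds on the Malliavin matrix and then apply a Harris-type theorem. The proof of (2) in [LL] refers to this theory and omits the details. Its limit theorems extend those of Shirikyan [S].

The simplest recent approach I know replaces quantitative bounds by dense range and compactness [KNS, LLL, LL2]. We use that idea in Section 5. The criterion of [LL2] assumes dense range, uses a weak Harris theorem, and contracts a truncated Hölder-type cost rather than $\rho$.

The new points are the following.

1. **The Hörmander step is a counting argument** (Section 4). The quadratic-variation argument of [MP] handles brackets of the form $B(g_i,B(g_j,\dots))$. For general brackets, [HM3] uses repeated time differentiation and estimates for Wiener polynomials. Our argument handles all brackets and uses only Cameron–Martin shifts and a quarter of a derivative of smoothing.
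2. **One short-time estimate** supplies both the Hörmander step and controllability.
3. **The remaining steps are direct.** A scalar recursion replaces the Harris theorem, a pullback limit replaces the fixed-point construction, and Lindeberg's method replaces the martingale Berry–Esseen theorem.

As by-products, the force may take values in $H$ instead of $H_2$, and (3) loses no Hölder regularity.

## 2. Standard estimates

In Sections 2–4, paths $\omega$ are continuous on $[0,4]$ and start at $0$. Let $\mathcal H$ be the Cameron–Martin space, with norm $|h|=\|\dot h\|_{L^2}$. Integration by parts, the embedding $H_{1/2}\subset L^4$ and interpolation give
$$\|B(u,v)\|_{-3/2}\le C\|u\|\|v\|,\qquad\|B(z,v)\|_{s-1}\le C\|z\|_{C^1}\|v\|_s\quad(0\le s\le1).\tag{4}$$

Equation (1) is pathwise well posed, and its solutions are bounded in $H$ when $(x,\omega)$ is bounded; see [KS, Chapter 2]. By (4) and the implicit function theorem for the mild equation, they depend smoothly on $x$, $\omega$ and the force. We write $D$ for the derivative of $\Phi$ in $\omega$.

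Let $J_{s,t}$ be the propagator of $\dot\zeta=\nu\Delta\zeta+B(w,\zeta)$. For bounded $(x,\omega)$, Duhamel's formula and the singular Gronwall lemma give
$$\|w_t\|_{1/4}\le Ct^{-1/8},\qquad\|J_{s,t}\|_{H_a\to H_b}\le C(t-s)^{(a-b)/2}\tag{5}$$
for $a\in\{-\frac32,0\}$ and $b\in\{0,\frac14\}$. They also show that the trajectory is Lipschitz in $(x,\omega)$, and that $J_{s,t}:H\to H$ is Lipschitz in the trajectory on $[s,t]$. The difference of two solutions with the same noise increments solves the same linear equation, with $w$ replaced by their mean. It therefore obeys the same bounds.

For $0<a\le4\eta_0$ and all $t\ge0$,
$$\mathbf E\exp\Big(a\|w_t\|^2+\frac{a\nu}2\int_0^te^{-\nu(t-s)}\|w_s\|_1^2\,ds\Big)\le C\exp\big(ae^{-\nu t}\|x\|^2\big).\tag{6}$$
To see this, apply Itô's formula to $ae^{-\nu(t-s)}\|w_s\|^2$, as in [HM2]. Of the dissipation $2\nu\|w\|_1^2$, use $\nu$ for the time weight, $\nu/4$ for the force and $\nu/4$ for half the quadratic variation. Then take the expectation of the exponential supermartingale.

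Next,
$$|\langle B(w,\zeta),\zeta\rangle|\le C\|w\|_1\|\zeta\|^{3/2}\|\zeta\|_1^{1/2}\le\nu\|\zeta\|_1^2+C\|w\|_1^{4/3}\|\zeta\|^2.$$
With $\mathcal E_t=\exp(C\int_0^t\|w_s\|_1^{4/3}ds)$, this gives
$$\|J_{0,t}\|\le\mathcal E_t,\qquad\|\Phi_t^\theta(x,\omega)-\Phi_t^{\theta'}(x,\omega)\|\le t\,\mathcal E_t\,d_\Psi(\theta,\theta').\tag{7}$$
By (6) and Young's inequality,
$$\|V(w_t)\mathcal E_t\|_{L^2(\mathbf P)}\le CV(x)^{e^{-\nu t}}\qquad(t\le4).\tag{8}$$
Finally, $\|x-x'\|\le\rho(x,x')\le\|x-x'\|(V(x)+V(x'))$, so $\rho(x,0)\le CV(x)^2$.

## 3. Imitating kicks by controls

A *kick* by $z$ replaces the current state $v$ by $v+z$. We work in two settings.

**Real setting.** States and kicks lie in $H$, and $W$ is replaced by a control $h\in\mathcal H$.

**Jet setting.** Fix $\theta,x,M,m$, and let $\omega$ be any path with $\|\omega\|_\infty\le M$. Introduce commuting symbols $\varepsilon_1,\dots,\varepsilon_m$ with $\varepsilon_i^2=0$, and put $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. Extend $B$ bilinearly to sums $\sum_I\varepsilon_Iv_I$, normed by $\sum_I\|v_I\|$. Such a sum is a *jet* if $v_\emptyset=0$.

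We solve (1) with $W$ replaced by $\omega+h$, where the control is $h=\sum\varepsilon_ih_i$ with $h_i\in\mathcal H$. Kicks are jets. States have the form $v=w_t+y$, where $w_t=\Phi^\theta_t(x,\omega)$ and $y$ is a jet. Thus $w$ never changes, while
$$\dot y=\nu\Delta y+B(w,y)+Q(y)+G\dot h.$$
This is shorthand for the triangular system of higher variational equations. In particular, if $y(0)=0$ and there are no kicks, the coefficient of $\varepsilon_1\cdots\varepsilon_m$ in $y(t)$ is $D^m\Phi_t(\omega)[h_1,\dots,h_m]$.

For $R\ge2$, write $\operatorname{poly}(R)$ for any bound $CR^K$ whose constants depend only on the fixed data and the brackets involved. In particular, they do not depend on $\omega$.

**Lemma 4.** *In either setting, let $v$ be an uncontrolled solution on $[t-\delta,t]$, with $\delta\le1$. Suppose $\sup\|v\|_{1/4}\le R$ and $\|z\|_{C^4}\le R$.*

*(a) A kick $z$ at time $t-\delta$, or the force $z/\delta$ on $[t-\delta,t]$, changes $v(t)$ by $z$ up to an error.*

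*(b) Kicks $\delta^{-1/2}z$ at time $t-\delta$ and $-\delta^{-1/2}z$ at time $t$ change $v(t)$ by $Q(z)$ up to an error.*

*There is $\Lambda(R)$ such that the errors are at most $\Lambda(R)\delta^{1/8}$ whenever this number is less than $1$. In the jet setting, $\Lambda(R)=\operatorname{poly}(R)$.*

*Proof.* Write the new solution as $v+Z+q+r$. In (a), take $Z=0$; take $q=z$ for the kick, and let $q$ grow linearly from $0$ to $z$ for the force. In (b), take $Z=\delta^{-1/2}z$ and let $q$ grow linearly from $0$ to $Q(z)$, so that $\dot q=Q(Z)$. In every case $r(t-\delta)=0$, the error is $r(t)$, and
$$\dot r=\nu\Delta r+B(Z,r)+\big[\nu\Delta(Z+q)+B(Z,v+q)\big]+\big[B(v,q+r)+Q(q+r)\big].$$
While $\|r\|\le1$, (4) bounds the first square bracket by $\operatorname{poly}(R)\delta^{-1/2}$ in $H_{-3/4}$, and the second by $\operatorname{poly}(R)$ in $H_{-3/2}$. Their Duhamel integrals gain the factors $\delta^{5/8}$ and $\delta^{1/4}$. Hence, uniformly in time in $H$,
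$$r=\mathcal Lr+O(\operatorname{poly}(R)\delta^{1/8}),\qquad\mathcal Lr(s)=\int_{t-\delta}^se^{\nu(s-u)\Delta}B(Z,r(u))\,du.$$
The kernel of $\mathcal L$ has norm at most $CR\delta^{-1/2}(s-u)^{-1/2}$. Therefore $\|\mathcal L^j\|\le(CR)^j/\lfloor j/2\rfloor!$, and $\sum_j\mathcal L^j$ is bounded independently of $\delta$. In the jet setting $\mathcal L^{m+1}=0$, so this bound is polynomial in $R$. By continuity, $\|r\|$ never reaches $1$. ∎

*Proof of Proposition 3.* This is the scaling argument of [AS, GHM], in the real setting. Call $z$ *attainable* if, on every time interval, from every state and for every $\lambda\ge0$, controls can imitate a kick $\lambda z$ at the final time arbitrarily well.

By continuity of the flow, any finite sequence of attainable kicks at distinct times can be imitated. The attainable vectors form a closed cone. It is convex, because two kicks can be placed at times $t-\delta$ and $t$ with $\delta\to0$. By Lemma 4, it contains $\pm g_i$, and it contains $Q(z)$ whenever $z$ is smooth and $\pm z$ are attainable. So it contains $\mathcal C$. If $\mathcal C=H$, every solution can be steered arbitrarily near $0$ at time $1$, which gives (C).

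In the Fourier case, the brackets with at most $j$ leaves span a finite-dimensional translation-invariant space. That space is spanned by sines and cosines, on which $Q$ vanishes. For two such functions, $\pm B(a,b)=Q(a\pm b)$. Induction on $j$ gives $A_\infty\subset\mathcal C$. ∎

The rest of this section is in the jet setting. Without control,
$$y(t)=J_{s,t}y(s)+\int_s^tJ_{u,t}Q(y(u))\,du.$$
The coefficient $Q(y)_I$ involves only the $y_{I'}$ with $I'\subsetneq I$. Induction on $|I|$ and (5) give the following fact.

**(P)** If the norms of the initial state and of all kicks sum to at most $R$, then the uncontrolled solution has norm $\operatorname{poly}(R)$ and is $\operatorname{poly}(R)$-Lipschitz in its initial state. Without kicks, $\|v(t)\|_{1/4}\le\operatorname{poly}(R)(t-s)^{-1/8}$.

Call a smooth jet $z$ *cheap* if the following holds whenever $R\ge2$, $|\lambda|\le R$, and $[s,t]\subset[0,1]$ has length at least $1/R$. There is a control acting on $[s,t]$, of norm $\operatorname{poly}(R)$, that imitates the kick $\lambda z$ at time $t$ with error at most $1/R$. The same control must work for every $\omega$ and every state of norm at most $R$ at time $s$.

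Cheap kicks can be composed. Consider $\operatorname{poly}(R)$ multiples of finitely many fixed cheap jets, of size $\operatorname{poly}(R)$, at times separated by $1/\operatorname{poly}(R)$. Replace them by controls one at a time, from first to last, using the definition with $R^K$ in place of $R$. By (P), each replacement changes the later states by at most $\operatorname{poly}(R)R^{-K}$, as long as the accumulated error is at most $1$. This polynomial does not depend on $K$. For large $K$, the total error is below any prescribed power of $1/R$, and the cost is $\operatorname{poly}(R)$.

**Lemma 5.** *If $e$ is a bracket with $|I|$ leaves, then $\varepsilon_Ie$ is cheap.*

*Proof.* We use Lemma 4 with $\delta$ a large negative power of $R$; the required $H_{1/4}$ bound comes from (P). Part (a) shows that each $\varepsilon_ig_j$ is cheap. Together with composition, it also shows that sums of cheap jets are cheap.

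If $e=B(a,b)$, split $I=I'\sqcup I''$ according to the numbers of leaves. By induction, $z_\pm=\varepsilon_{I'}a\pm\varepsilon_{I''}b$ are cheap. Since $\varepsilon_{I'}^2=\varepsilon_{I''}^2=0$, we have $Q(z_\pm)=\pm\varepsilon_Ie$. Apply part (b) to $|\lambda|^{1/2}z_\pm$ and compose. ∎

**Lemma 6.** *Let $e$ be a bracket with $m$ leaves. For each $N\ge2$ there are $h_{i,k}\in\mathcal H$ ($i\le m$, $k\le N$), constant after time $1$ and of norm $\operatorname{poly}(N)$, with the following property. Put $h_i(a)=\sum_ka_kh_{i,k}$. Then, as $N\to\infty$,*
$$D^m\Phi_2(\omega)\big[h_1(a^1),\dots,h_{m-1}(a^{m-1}),h_{m,k}\big]=a^1_k\cdots a_k^{m-1}\,J_{0,2}e+o(1),\tag{9}$$
*uniformly in $k\le N$, $a^i\in[-1,1]^N$ and $\|\omega\|_\infty\le M$.*

*Proof.* Let $z=\varepsilon_1\cdots\varepsilon_me$ and $t_k=k/N^2$. Let $\sum_i\varepsilon_ih_{i,k}$ be the control that imitates $z$ on $[t_{k-1},t_k]$, with $R$ a large power of $N$.

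For $b\in[-1,1]^m$, the control $\sum_ib_i\varepsilon_ih_{i,k}$ imitates $b_1\cdots b_mz$ with the same error bound. When all $b_i=\pm1$, this follows from the isometric symmetry $\varepsilon_i\mapsto b_i\varepsilon_i$. The general case follows by convexity, since $\varepsilon_i^2=0$ makes the error affine in each $b_i$.

Let $a^m$ be the $k$th unit vector. By composition, $\sum_i\varepsilon_ih_i(a^i)$ imitates the single kick $a_k^1\cdots a_k^{m-1}z$ at time $t_k$, with error $o(1)$ at time $2$. This kick propagates linearly, because $(\varepsilon_1\cdots\varepsilon_m)^2=0$. Finally, $J_{t_k,2}e-J_{0,2}e=O(t_k^{1/4})$ by Duhamel's formula. ∎

## 4. The Hörmander step

**Proposition 7.** *If $A_\infty=H$, then for all $\theta$ and all $x,\zeta\in H$, almost surely $J_{0,3}\zeta$ lies in the closure of $D\Phi_3(\omega)\mathcal H$.*

Here is the idea. If one vector annihilated the range at all corners of a box of paths, taking differences and using (9) would show that it annihilates a bracket. The annihilating vector depends on the path, but it has few possible values, whereas Lemma 6 provides exponentially many paths.

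We count the possible values by the covering argument familiar from dimension bounds for attractors.

**Lemma 8.** *Fix $\theta,x,M$. Let $\omega$ range over paths with $\|\omega\|_\infty\le M$ and prescribed increments after time $1$. For every integer $l\ge2$, the vectors $J_{2,3}(\omega)^*\xi$ with $\|\xi\|\le1$ are covered by $e^{Cl^3}$ sets of diameter $C2^{-l}$. The constant $C$ does not depend on the prescribed increments.*

*Proof.* By (5), a family of these solutions with $H$-diameter $r$ at a time $s\ge1$ has $H_{1/4}$-diameter at most $Cl^{1/8}r$ at time $s+1/l$. For large $C'$, frequencies above $C'l^{1/2}$ then contribute at most $r/4$ to the $H$-diameter. Only $O(l)$ frequencies remain. So the family splits into $(Cl^{1/8})^{O(l)}\le e^{Cl^2}$ parts of $H$-diameter $r/2$.

After $l$ such steps from time $1$, the states $w_2$ are divided into $e^{Cl^3}$ classes of diameter $C2^{-l}$. On each class, $J_{2,3}$ varies by at most $C2^{-l}$ in operator norm.

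Choose one path in each class. The same argument, applied to its linearized flow, covers the image of the unit ball under $J_{2,3}$ by $e^{Cl^3}$ sets of diameter $C2^{-l}$. By polar decomposition, the image under $J_{2,3}^*$ is isometric to this image. ∎

*Proof of Proposition 7.* There are countably many brackets and their span is dense. So we may assume that $\zeta=e$ is a bracket, with $m$ leaves. If the claim fails, then for some $M,c>0$ the Borel set
$$E=\{\omega:\ \|\omega\|_\infty\le M,\ \operatorname{dist}(J_{0,3}e,D\Phi_3(\omega)\mathcal H)\ge c\}$$
has probability $2p>0$.

*Step 1: many paths in $E$.* Take the controls of Lemma 6 and put $X=\{0,1\}^N$. For $u=(u^1,\dots,u^{m-1})\in X^{m-1}$ define
$$h(u)=\tau\sum_{i<m}h_i(u^i),\qquad\tau=N^{-K},$$
where $K$ is fixed so large that $|h(u)|\le1/N$. The Cameron–Martin formula gives
$$|\mathbf P(W+h\in E)-\mathbf P(E)|\le(e^{|h|^2}-1)^{1/2}.$$
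Average over $u$. For large $N$, there is a path $\omega$ such that $\omega_u=\omega+h(u)$ lies in $E$ for a proportion at least $p$ of all $u$.

For each such $u$, choose a unit vector orthogonal to $D\Phi_3(\omega_u)\mathcal H$ whose inner product with $J_{0,3}(\omega_u)e$ is at least $c$. Let $\xi_u$ be its image under $J_{2,3}(\omega_u)^*$. Then $\|\xi_u\|\le C$ and
$$\langle\xi_u,D\Phi_2(\omega_u)h_{m,k}\rangle=0\quad(k\le N),\qquad\langle\xi_u,J_{0,2}(\omega_u)e\rangle\ge c.\tag{10}$$
If $m=1$, this already contradicts (9). Assume $m\ge2$.

*Step 2: pigeonhole.* All the $\omega_u$ have the same increments after time $1$. Apply Lemma 8 with $l=\lceil N^{1/4}\rceil$. It gives a set $U$ of these indices, of density at least $pe^{-Cl^3}=e^{-o(N)}$ in $X^{m-1}$, on which the $\xi_u$ differ by at most $C2^{-l}$.

*Step 3: a box in $U$.* Choose $u^i_0,u^i_1\in X$, for $i<m$, independently and uniformly. They define a box with $2^{m-1}$ corners $(u^1_{j_1},\dots,u^{m-1}_{j_{m-1}})$. By Cauchy–Schwarz, applied once for each $i$, all corners lie in $U$ with probability at least
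$$(\text{density of }U)^{2^{m-1}}=e^{-o(N)}.$$
This is the box, or decoupling, inequality; compare [E, CTV].

On the other hand, the probability that no $k$ satisfies $(u^i_1-u^i_0)_k=1$ for all $i$ is $(1-4^{1-m})^N$, which is exponentially small. So for large $N$ there is a box in $U$ that has such a coordinate $k$.

*Step 4: differences.* Let $\xi$ be the vector $\xi_u$ at one corner. Form the alternating sum of $\langle\xi,D\Phi_2(\omega_u)h_{m,k}\rangle$ over the corners. By (10) and Step 2, its absolute value is at most $\operatorname{poly}(N)2^{-l}$.

By the fundamental theorem of calculus, the same sum is $\tau^{m-1}$ times an average of
$$\big\langle\xi,\,D^m\Phi_2(\omega')\big[h_1(u^1_1-u^1_0),\dots,h_{m-1}(u_1^{m-1}-u_0^{m-1}),h_{m,k}\big]\big\rangle$$
over paths $\omega'$ in the convex hull of the corner paths. These paths are bounded by $M$ and lie within $O(1/N)$ of each other. By (9) and (10), the average is at least $c-o(1)$. Hence
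$$N^{-K(m-1)}(c-o(1))\le\operatorname{poly}(N)\,2^{-N^{1/4}},$$
which is false for large $N$. ∎

## 5. Contraction

Let $[\phi]$ denote the $\rho$-Lipschitz constant. For $C^1$ functions it equals $\sup\|\nabla\phi\|/V$. The next lemma is a qualitative version of the approximate integration by parts of [HM1].

**Lemma 9.** *We have $[P_t^\theta\phi]\le C[\phi]$ for $t\le4$. If $A_\infty=H$, there are a ball $\mathbb B$ and a constant $C_0$ such that, for all $\theta$ and $\phi$,*
$$[P^\theta_4\phi]\le\tfrac14[\phi]+C_0\operatorname{osc}_{\mathbb B}\phi.\tag{11}$$

*Proof.* All balls in $H$ will be centred at $0$ and have radius at least $1$. It suffices to treat $C^1$ functions. Indeed, let $\Pi_j$ project onto the first $j$ Fourier modes, and let $Y_j$ have a smooth density supported in the unit ball of $\Pi_jH$. The smooth functions
$$\phi_j(x)=\mathbf E\,\phi\big((1-1/j)\Pi_jx+Y_j/j\big)$$
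converge pointwise to $\phi$. They satisfy $[\phi_j]\le e^{\eta/j}[\phi]$ and $\operatorname{osc}_{\mathbb B}\phi_j\le\operatorname{osc}_{\mathbb B}\phi$.

Normalize so that $[\phi]=1$ and $\phi(0)=0$. The derivative of $P_t^\theta\phi$ in the direction $\zeta$ is
$$L_t^\theta(x,\zeta)=\mathbf E\langle\nabla\phi(w_t),J_{0,t}\zeta\rangle.$$
By (7) and (8), $|L^\theta_t(x,\zeta)|\le CV(x)^{e^{-\nu t}}\|\zeta\|$. This proves the first claim. It also gives $|L^\theta_4(x,\zeta)|\le\frac14V(x)\|\zeta\|$ when $\|x\|$ exceeds some $R_0$.

Next let $\mathcal Z\subset H$ be compact and let $\epsilon>0$. We claim that there are a ball $\mathbb B$ and a constant $C_0$ such that
$$|L^\theta_3(x,\zeta)|\le C_{\mathcal Z}\,\epsilon+C_0\operatorname{osc}_{\mathbb B}\phi\qquad(\theta\in\mathbb T^n,\ x,\zeta\in\mathcal Z),\tag{12}$$
where $C_{\mathcal Z}$ does not depend on $\epsilon$. By compactness, it suffices to prove this near a given $(\theta,x,\zeta)$.

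By Proposition 7, for almost every $\omega$ there is $h\in\mathcal H$ with
$$V(w_3)\,\|J_{0,3}\zeta-D\Phi_3h\|<\epsilon.$$
With the same $h$, this persists on a ball of paths around $\omega$ and a neighbourhood of $(\theta,x,\zeta)$. Finitely many such balls $O_j$, with directions $h_j$, cover a compact set of paths of probability at least $1-\epsilon^2$. Choose Lipschitz functions $F_j\ge0$ supported in $O_j$, with $\sum F_j\le1$ and with equality on that compact set. By (8), up to an error $C_{\mathcal Z}\epsilon$, the quantity $L_3^\theta(x,\zeta)$ equals
$$\sum_j\mathbf E\big[F_j\,\partial_{h_j}(\phi\circ\Phi_3)\big]=\sum_j\mathbf E\Big[\phi(w_3)\Big(F_j\int\dot h_j\,dW-\partial_{h_j}F_j\Big)\Big].$$
The equality is one-dimensional Gaussian integration by parts. On the supports of the $F_j$, the state $w_3$ stays in a fixed ball. This proves (12).

Finally let $\|x\|\le R_0$ and $\|\zeta\|\le1$. By the Markov property,
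$$L_4^\theta(x,\zeta)=\mathbf E\,L_3^{\theta+\alpha}(w_1,J_{0,1}\zeta).$$
By (8), the event $\|W\|_\infty>M$ contributes at most $1/8$ if $M$ is large. On its complement, (5) places $w_1$ and $J_{0,1}\zeta$ in a fixed compact set $\mathcal Z$. Apply (12) with $C_{\mathcal Z}\epsilon\le1/8$. ∎

*Proof of (2).* Taking suprema over $\theta$ and over $[\phi]\le1$, put
$$a(t)=\sup\,[P^\theta_t\phi],\qquad b(t)=\sup\,\operatorname{osc}_{\mathbb B}P^\theta_t\phi.$$
Lemma 9 gives the Doeblin–Fortet recursion
$$a(t+4)\le\tfrac14a(t)+C_0b(t).\tag{13}$$
By (6), $b$ is bounded, and hence so is $a$. We show that $b(t)\to0$ along the integers.

Fix $\epsilon>0$. Run two solutions $w,w'$ from points of $\mathbb B$, with the same phase and independent noises. Let $\tau$ be the first integer time at which $\rho(w_\tau,w'_\tau)<\epsilon$. By (6), there is a ball $\mathbb B'$ such that, at each time, both solutions lie in $\mathbb B'$ with probability at least $1-\epsilon^2$.

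There are $N$ and $p>0$ such that $\mathbf P(\tau\le N)\ge p$ from any pair in $\mathbb B'$ and any phase. Indeed, by (5), at time $1$ the pair lies in a fixed compact set with probability at least $1/2$. Near each pair and phase, (C), continuity and the full support of Wiener measure give such a bound. A finite cover makes it uniform.

For $j<k$, the Markov property now gives
$$\mathbf P\big(jN<\tau\le(j+1)N\big)\ge p\,\big(\mathbf P(\tau>kN)-\epsilon^2\big).$$
Summing over $j$ yields $\mathbf P(\tau>kN)\le\epsilon^2+1/(pk)$. On $\{\tau\le t\}$, condition at time $\tau$. On the complement, use Cauchy–Schwarz and (6). For $[\phi]\le1$ this gives
$$|\mathbf E\phi(w_t)-\mathbf E\phi(w_t')|\le\epsilon\sup a+C\,\mathbf P(\tau>t)^{1/2}.$$
So $\limsup b(t)\le C\epsilon$ along the integers, for every $\epsilon>0$.

By (13), $a(t)\to0$ along the integers. Since $a$ is bounded and submultiplicative, $a(t)\le Ce^{-\varpi t}$. Kantorovich duality gives (2) for Dirac masses. Convexity of the transport cost gives it for all measures. ∎

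## 6. The invariant measure

By (2) and (6), for $t,r\ge0$,
$$\rho\big(\delta_0P_{t+r}^{\theta-\alpha(t+r)},\,\delta_0P_t^{\theta-\alpha t}\big)\le Ce^{-\varpi t}.$$
The Wasserstein space is complete, so $\Gamma_\theta=\lim_{t\to\infty}\delta_0P_t^{\theta-\alpha t}$ exists. It is invariant by (2). Its moment bound follows from (6) and lower semicontinuity.

Next we show that, for all $t\ge0$,
$$\rho(\delta_xP^\theta_t,\delta_xP_t^{\theta'})\le CV(x)^2\,d_\Psi(\theta,\theta').\tag{14}$$
For $t\le1$, use the same noise for both solutions and apply (7), (8) and Cauchy–Schwarz. For larger $t$, change the force on one unit interval at a time. By (2) and (6), the change on the interval starting at $j$ contributes at most $Ce^{-\varpi(t-j)}V(x)^2d_\Psi(\theta,\theta')$. Summing over $j$ proves (14).

Since $d_\Psi$ is invariant under the rotation, (14) implies (3). In particular, $\Gamma$ is continuous.

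For uniqueness, let $(\tilde\mu_t)_{t\in\mathbb R}$ be any tight family with $\tilde\mu_sP_{t-s}^{\theta+\alpha s}=\tilde\mu_t$. For bounded Lipschitz $\phi$, the functions $P_{t-s}^{\theta+\alpha s}\phi$ are uniformly bounded. As $s\to-\infty$, they converge to $\Gamma_{\theta+\alpha t}\phi$ uniformly on balls, by (2). Hence $\tilde\mu_t=\Gamma_{\theta+\alpha t}$. A weakly continuous family on a torus is tight by Prokhorov's theorem. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Cauchy–Schwarz, applied to a coupling of $\mu$ and $\mu'$, gives
$$|\mu\psi-\mu'\psi|\le C\|\psi\|_{\gamma,j}\,\rho(\mu,\mu')^{\gamma/2}\big(\mu V^{2j}+\mu'V^{2j}\big)^{1/2}.\tag{15}$$
Apply this to the evolutions of $(\delta_x,\Gamma_\theta)$ and of $(\delta_x,\delta_{x'})$. If $2j\eta\le4\eta_0$, then (2) and (6) yield
$$\|P_t^\theta\psi-\Gamma_{\theta+\alpha t}\psi\|_{\gamma/2,\,j+1}\le Ce^{-ct}\|\psi\|_{\gamma,j}.\tag{16}$$

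**Moments and part (a).** Let $M_k=\mathbf E[S_T\mid\mathcal F_k]$. By (16), $M_k=S_k+O(V(w_k)^2)$ for $k\le T$, and $M_k=S_T$ for $k\ge T$. If $2q\eta\le4\eta_0$, then by (6) both $M_0$ and each increment of this martingale have $L^q$ norm at most $CV(x)^2$. Burkholder's inequality gives
$$\|S_T\|_{L^q}\le C\sqrt T\,V(x)^2\qquad(T\ge1,\ q\ge2).\tag{17}$$
Consequently the event $\sup_{k\le T\le k+1}|S_T|>k^{1/2+\epsilon}$ has probability at most $Ck^{-q\epsilon}V(x)^{2q}$. Let $T_0$ be one plus the last $k\ge1$ for which it occurs, or $1$ if there is none. Then
$$\mathbf ET_0^\ell\le1+CV(x)^{2q}\sum_kk^{\ell-q\epsilon},$$
which proves (a).

**The variance and part (b).** Put
$$\chi_\theta=\int_0^\infty(P_r^\theta\phi-\Gamma_{\theta+\alpha r}\phi)\,dr,\qquad\psi_\theta=2(\phi-\Gamma_\theta\phi)\chi_\theta,\qquad F(\theta)=\Gamma_\theta\psi_\theta.$$
By (16), $\|\psi_\theta\|_{\gamma/2,3}\le C$. Expand $S_T^2$ and condition at the earlier of the two times. Using (16) first for $\phi$ and then for $\psi_\theta$, we obtain
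$$\mathbf ES_T^2=\int_0^TP^\theta_t\psi_{\theta+\alpha t}(x)\,dt+O(V(x)^3)=\int_0^TF(\theta+\alpha t)\,dt+O(V(x)^4).\tag{18}$$

We have $F=2\int_0^\infty c_r\,dr$, where
$$c_r(\theta)=\Gamma_\theta(\phi\,P_r^\theta\phi)-\Gamma_\theta\phi\cdot\Gamma_{\theta+\alpha r}\phi=O(e^{-cr}).$$
By (14) and (15), $|P_r^\theta\phi-P_r^{\theta'}\phi|\le CV^2d_\Psi^{\gamma/2}$. By (16), $\|\phi\,P^\theta_r\phi\|_{\gamma/2,3}\le C$. So (3) and (15) give $|c_r(\theta)-c_r(\theta')|\le Cd_\Psi^{\gamma/4}$, uniformly in $r$. Hence
$$|F(\theta)-F(\theta')|\le C\int_0^\infty\min\big(e^{-cr},d_\Psi^{\gamma/4}\big)\,dr\le C\,d_\Psi(\theta,\theta')^{\gamma/5}.$$
Thus $F$ is continuous. By (18) and equidistribution of the rotation, (b) holds with $\sigma^2$ equal to the mean of $F$.

**Part (c).** Now $F$ is Hölder with exponent $\kappa=\gamma^2/5$. Mollify it at scale $r$ to obtain $F_r$. Then $\|F-F_r\|_\infty\le Cr^\kappa$, and $|\widehat{F_r}(k)|\le C_j(1+r|k|)^{-j}$ for every $j$. Therefore
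$$\Big|\int_0^TF(\theta+\alpha t)\,dt-T\sigma^2\Big|\le CTr^\kappa+\sum_{k\ne0}\frac{2|\widehat{F_r}(k)|}{|k\cdot\alpha|}\le C\big(Tr^\kappa+r^{-A-n}\big).$$
Take $r=T^{-1/(A+n+\kappa)}$. Since $\kappa/(A+n+\kappa)\ge\beta$, (18) gives
$$|\mathbf ES_T^2-T\sigma^2|\le CT^{1-\beta}V(x)^4\qquad(T\ge1).\tag{19}$$
If $\sigma=0$, Markov's inequality finishes the proof.

Let $\sigma>0$; we may assume $T\ge8$. Divide $[0,T]$ into $N=\lceil T^{1/3}\rceil$ intervals of length $L=T/N$, and write $S_T/\sqrt T=X_1+\dots+X_N$ accordingly. Let $\mathbf E_k$ denote expectation given the past at the start of the $k$th interval. Let $V_k$ be the value of $V(w)$ at that time. By (16), (19) and (17),
$$|\mathbf E_kX_k|\le\frac{CV_k^2}{\sqrt T},\qquad\Big|\mathbf E_kX_k^2-\frac{\sigma^2}N\Big|\le\frac{CV_k^4}{NL^\beta},\qquad\mathbf E_k|X_k|^3\le\frac{CV_k^6}{N^{3/2}}.$$
Following Lindeberg, replace $X_N,\dots,X_1$, in this order, by independent $N(0,\sigma^2/N)$ variables. At each step, expand a test function $u\in C_b^3(\mathbb R)$ to second order. With $Z$ standard normal, (6) gives
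$$|\mathbf Eu(S_T/\sqrt T)-\mathbf Eu(\sigma Z)|\le C\|u\|_{C^3}\big(NT^{-1/2}+L^{-\beta}+N^{-1/2}\big)\le C\|u\|_{C^3}T^{-2\beta/3}.$$
Approximate the indicator of $(-\infty,z]$ from above and below at scale $b$. The distribution functions then differ by at most $C(b^{-3}T^{-2\beta/3}+b/\sigma)$. Taking $b=T^{-\beta/6}$ proves (c). ∎
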